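# Dissipation limits predictability: the finite-size Lyapunov exponent of the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimensional and multifractal arguments predict that in three-dimensional turbulence an error of size $\delta$ grows at the rate $\epsilon/\delta^2$, where $\epsilon$ is the mean energy dissipation. We derive this law from the Navier–Stokes equations, up to logarithms, for the fastest-growing error of a given size. The main step is a lower bound. For every Leray–Hopf solution, with no scaling hypothesis, errors of mean energy of order $\epsilon T$ can be amplified by a factor $1+c/\ln^3\mathrm{Re}$ within an inertial-range time $T$. If the dissipation stays positive and the absolute third-order structure function is at most linear, the factor becomes a universal constant slightly above one, and an upper bound with the same power law holds. When the structure function bound holds at each time, the finite-size Lyapunov exponent equals $\epsilon/\delta^{2}$ within powers of $\ln\delta$, uniformly in the Reynolds number and down to the Kolmogorov velocity. No other moment of the velocity increments enters, so intermittency cannot change the exponent.

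## I. Introduction

Every forecast starts from an imperfect observation, and its value depends on how long the imperfection takes to matter. In a chaotic system with a single time scale, the Lyapunov exponent answers this question. A turbulent fluid has a whole hierarchy of time scales, and which of them is relevant depends on how large the error is. Lorenz [1], followed by Leith and Kraichnan [2], concluded from statistical closures that an error in the inertial range grows algebraically, its energy after a time $T$ being of order $\epsilon T$.

Aurell, Boffetta, Crisanti, Paladin and Vulpiani [3] expressed this through the finite-size Lyapunov exponent, the mean rate at which an error passes from size $\delta$ to size $r\delta$. They found that in the multifractal model this rate scales as $\delta^{-2}$ for any admissible spectrum of singularities, and they tested the prediction on shell models. Direct simulations have since supported the law [4,5]. It is also central to the current discussion of spontaneous stochasticity [6], reviewed in [7]. Its derivations, however, rest on a closure or on the assumption that an error grows at the turn-over rate of eddies of the same amplitude.

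The rigorous results on the separation of solutions are of a different kind. Bradshaw [8] gave conditional criteria for the decay of an error, and showed that certain non-unique solutions with singular data would separate faster than linearly. The separation of a viscous flow from an Euler flow is studied in [9]. Closest to our subject is the theorem of Armegioiu [10] that admissible weak Euler solutions with given data are unique if and only if they all conserve energy. There the separating solutions are produced by convex integration, which does not supply Leray–Hopf solutions at positive viscosity. We know of no earlier proof that a dissipating viscous flow must amplify finite errors at Lorenz's rate.

The time an error needs to grow depends on its shape as well as on its size. A forecaster who knows only the size must allow for the worst shape, as in the theory of nonlinear optimal perturbations [11]. Let $u$ be the reference flow and $\|\cdot\|$ the root mean square over space. For $r>1$ we define the predictability time

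$$
T_r(\delta,t)=\inf\{s>0:\ \|v(t+s)-u(t+s)\|\ge r\delta\ \text{ for some solution } v \text{ with } \|v(t)-u(t)\|=\delta\},
\tag{1}
$$

and from it

$$
\lambda_r(\delta)=\Big\langle\frac1{T_r(\delta,t)}\Big\rangle\ln r,
\qquad
\delta_r(T,t)=\sup\{\delta:\ T_r(\delta,t)\le T\}.
\tag{2}
$$

The brackets denote the average over $t$, and $\inf\emptyset=\infty$, $\sup\emptyset=0$. The first quantity is the exponent of [3], evaluated on the fastest error. The second is the largest error that can be amplified within a time $T$. Lorenz's law reads $\lambda_r\sim\epsilon/\delta^2$, or $\delta_r^2\sim\epsilon T$.

Upper bounds on these quantities follow from standard tools. The difficulty lies in the lower bounds. It is known that strain amplifies infinitesimal short waves on a smooth flow [12], and simulations point to strain as a source of error in turbulence [13]. But we have to follow a finite error for a time much longer than the Kolmogorov time, and linearization is then of no use. We show that the weak form of the equations is enough.

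Section II recalls the multifractal argument and states the results. Section III shows that dissipation requires a definite amount of energy in strongly strained eddies, and gives the upper bounds. Section IV shows that such eddies amplify errors of comparable energy. Section V selects the eddies and completes the proofs, and Section VI discusses what remains open. Two estimates are derived in the appendices.

## II. Multifractals and exact bounds

We consider

$$
\partial_tu+u\cdot\nabla u=-\nabla p+\nu\nabla^2u+f,\qquad\nabla\cdot u=0,
\tag{3}
$$

in a periodic cube of side $2\pi L$. The force is smooth, solenoidal and of zero mean. It may depend on time, and it is the same for $u$ and $v$.

A solution always means a Leray–Hopf solution: a weak solution, weakly continuous in $L^2$, which obeys the energy inequality from its initial time and from almost every later time. Such solutions exist globally for all solenoidal data of finite energy [14]. We assume neither regularity nor uniqueness, and we disregard null sets of starting times.

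Let $V$ be a velocity such that $\|u(t)\|\le V$ and $|\nabla\nabla f|\le V^2/L^3$ for all $t\ge0$. We use units in which $L=V=1$, so that $\mathrm{Re}=1/\nu$. Time averages are taken over any fixed interval $[0,\Theta]$ with $\Theta\ge\mathrm{Re}$, and $\mathrm{Prob}$ denotes the normalized space-time volume over that interval. The scalar product $(\cdot,\cdot)$ and the norms $\|\cdot\|_p$ are defined by averages over the box. The dissipation and the Kolmogorov velocity and time are

$$
\epsilon=\nu\langle\|\nabla u\|^2\rangle,\qquad u_\eta=(\nu\epsilon)^{1/4},\qquad\tau_\eta=(\nu/\epsilon)^{1/2}.
\tag{4}
$$

Velocity increments are written $\Delta_yu(x)=u(x+y)-u(x)$. The letters $c,C$ denote positive constants, which are absolute unless a dependence is indicated. The energy inequality gives $\epsilon\le C$. All bounds on the quantities in (2) come from measurable majorants and minorants, so they hold for both upper and lower integrals.

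In the multifractal model [15], eddies of size $\ell$ and velocity $\ell^h$ occur with probability $\ell^{3-D(h)}$. Linearity of the third-order structure function means that $\min_h[3h+3-D(h)]=1$. The argument of [3] identifies $\delta$ with $\ell^h$ and averages the turn-over rate $\ell^{h-1}$. This gives a power of $\delta$ with exponent

$$
\min_h\Big[1+\frac{2-D(h)}h\Big]=-2 .
\tag{5}
$$

A variant of this reasoning will guide the proofs. To a population of eddies with size $\ell$, strain $\sigma$ and volume fraction $\mu$ we associate

$$
W=\sigma^2\ell^2\mu,\qquad M=\sigma W=\frac{\mu\,(\sigma\ell)^3}{\ell}.
\tag{6}
$$

Here $W$ is the energy of the population, and $M$ is its contribution to the third-order structure function, divided by $\ell$. If $M\sim\epsilon$ then $\sigma\sim\epsilon/W$, whatever the value of $\mu$. We have to prove that such populations exist throughout the inertial range, and that they do amplify errors of energy $W$ at the rate $\sigma$.

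The first result needs no hypothesis on the statistics of the flow.

**Theorem 1.** *There are absolute constants $c,C$ such that every solution with $\mathrm{Re}\ge C$ satisfies*

$$
\langle\delta_r(T,t)^2\rangle\ge c\,\epsilon T
\qquad\text{for}\qquad r=1+\frac c{\ln^3\mathrm{Re}},\qquad C\tau_\eta\le T\le\frac1{\ln^3\mathrm{Re}} .
\tag{7}
$$

The second uses two premises of the multifractal model, and its bounds are independent of the Reynolds number.

**Theorem 2.** *There is an absolute constant $r_0>1$ with the following property. Let $1<r\le r_0$ and $K\ge1$, and suppose that*

$$
\epsilon\ge1/K,\qquad\langle\|\Delta_yu\|_3^3\rangle\le K|y|\quad\text{for all }y.
\tag{8}
$$

*Then, with $c,C$ depending only on $K$ and $r$,*

$$
\frac{c\,\epsilon T}{|\ln T|^{8}}\le\langle\delta_r(T,t)^2\rangle\le C\,\epsilon T\,|\ln T|^2
\qquad\text{for}\qquad C\tau_\eta|\ln T|^8\le T\le c.
\tag{9}
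$$

*If moreover $\|\Delta_yu(t)\|_3^3\le K|y|$ for all $y$ at each time, then*

$$
\frac{c\,\epsilon}{\delta^2|\ln\delta|^{8}}\le\lambda_r(\delta)\le\frac{C\,\epsilon\,|\ln\delta|^2}{\delta^2}
\qquad\text{for}\qquad u_\eta\le\delta\le c.
\tag{10}
$$

The lower bounds are realized by smooth perturbations of zero mean, and they hold for every solution issuing from the perturbed data. They therefore owe nothing to a possible lack of uniqueness.

## III. Strain and dissipation

### A. The coarse-grained strain

Fix a smooth radial function $\chi$ supported in the unit ball, and put $G(y)=\int_{|y|}^\infty s\,\chi(s)^2ds$. We normalize $\chi$ so that

$$
\nabla G=-\chi^2y,\qquad\int G\,dy=1 .
\tag{11}
$$

For $j\ge0$ let $\ell_j=2^{-j-1}$. Let $S_j$ be the symmetric part of $\nabla(G_{\ell_j}*u)$, where $G_\ell=\ell^{-3}G(\cdot/\ell)$. It is a traceless matrix, and $|S_j|$ denotes its Frobenius norm.

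Let $P_j$ be the usual Littlewood–Paley shells. They have smooth radial symbols $\varphi(2^{-j}k)$, supported in $2^{j-1}\le|k|\le2^{j+1}$ and summing to one for $|k|\ge1$. Incompressibility gives $\hat S_jk=\frac i2\hat G(\ell_jk)|k|^2\hat u$, and on the $j$th shell $\hat G(\ell_jk)\ge\cos1$. The velocity can therefore be recovered from the strains:

$$
P_ju=\ell_j\,\kappa_j*S_j,\qquad\kappa_j=\ell_j^{-3}\kappa(\cdot/\ell_j),
\tag{12}
$$

with a fixed Schwartz kernel $\kappa$. We include the projection on solenoidal fields in $\kappa$. Convolution with $\kappa_j$ then maps any matrix field to a solenoidal field with spectrum in the $j$th shell.

### B. Slow and fast eddies

Given a strain level $\sigma\ge1$ and an integer $J\ge1$, we write $u=g+z$ at each time, where

$$
g=(\text{mean of }u)+\sum_{j<J}\ell_j\,\kappa_j*\big(S_j\mathbf 1_{|S_j|\le\sigma}\big).
\tag{13}
$$

Splitting by amplitude into a regular part and a part of small energy goes back to Calderón, and is familiar for Besov spaces [16]. Approximation by fields of bounded strain also appears in [10].

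Put $\|g\|_X=\sum_j2^j\|P_jg\|_\infty$. Since each shell overlaps only its neighbours,

$$
\|\nabla g\|_\infty\le C\|g\|_X\le CJ\sigma,\qquad\|z(t)\|^2\le CE(t),
\tag{14}
$$

where

$$
E(t)=\sum_{j<J}e_j(t)+\sum_{j\ge J}\|P_ju\|^2,\qquad e_j(t)=\ell_j^2\,\|S_j\mathbf 1_{|S_j|>\sigma}\|^2 .
\tag{15}
$$

We call the second sum in $E$ the tail.

Let $U$ solve (3) with $U(t)=g(t)$. Appendix B shows that $U$ stays smooth, with $\|\nabla U\|_\infty\le1/\tau$, for a time $\tau=c/(J\sigma)\le1$ that does not depend on $\nu$. The weak–strong stability inequality [14] then gives, for every solution $v$ starting at time $t$ and every $s\le\tau$,

$$
\|(v-U)(t+s)\|^2+2\nu\int_t^{t+s}\|\nabla(v-U)\|^2\le e^{2s/\tau}\,\|v(t)-g(t)\|^2 .
\tag{16}
$$

This has two consequences. First, we apply it both to $u$ and to a solution $v$ at initial distance $\delta$ from $u$, and obtain

$$
\|(v-u)(t+s)\|\le e^{s/\tau}\big(\delta+CE(t)^{1/2}\big),\qquad s\le\tau .
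\tag{17}
$$

Second, applied to $u$ alone it gives $\nu\int_t^{t+\tau}\|\nabla u\|^2\le CE(t)+2\nu/\tau$. We integrate this over $t\in[0,\Theta]$, which counts each instant of $[\tau,\Theta]$ with weight $\tau$. The remaining interval $[0,\tau]$ contributes at most $C/\Theta\le C\nu$ to $\epsilon$, by the energy inequality. Hence

$$
\epsilon\le C\,J\sigma\,\langle E\rangle+C\,\nu J^2\sigma^2 .
\tag{18}
$$

For $\sigma$ well below $1/\tau_\eta$, a dissipating flow must thus keep an energy of at least $\epsilon/\sigma$, up to logarithms, in eddies faster than $\sigma$.

### C. The upper bounds

Assume (8). Since $\nabla G$ has zero integral, $S_j$ is an average of increments with $|y|\le\ell_j$, with total weight $C/\ell_j$. Jensen's inequality gives

$$
\ell_j^2\,\langle\|S_j\|_3^3\rangle\le CK .
\tag{19}
$$

It follows that $\langle e_j\rangle\le CK/\sigma$ and, by (12), that $\langle\|P_ju\|^2\rangle\le C_K\ell_j^{2/3}$. For $\sigma\ge2$ and $J=\lceil3\log_2\sigma\rceil$ we get

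$$
\langle\text{tail}\rangle\le\frac{C_K}{\sigma^2},\qquad\langle E\rangle\le C_K\frac{\ln\sigma}\sigma .
\tag{20}
$$

If the increment bound holds at each time, so do (19) and (20).

Let $1<r\le2$. If $\delta^2>C_rE(t)$, the bracket in (17) is less than $\sqrt r\,\delta$, and so

$$
T_r(\delta,t)\ge\tfrac12\tau\ln r\ge\frac{c_r}{\sigma\ln\sigma}.
\tag{21}
$$

For small $T$, choose $\sigma$ so that the right-hand side equals $2T$. Then $\delta_r(T,t)^2\le C_rE(t)$, and averaging gives the upper bound in (9).

If (20) holds at each time, choose instead $\sigma=C_{K,r}|\ln\delta|/\delta^2$, with $\delta$ small. Then (21) applies at every starting time and gives the upper bound in (10).

## IV. Error growth in strained eddies

Fix a scale $\ell=\ell_j$ and a level $\sigma\ge1$. Let $\mu=\mathrm{Prob}\{|S_j|>\sigma\}$ and $W=\sigma^2\ell^2\mu$.

These eddies may be rare, so global averages say little about their surroundings. We measure a field $F(x,t)$ instead by its mean square on the worst set of the same volume:

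$$
[F]^2=\sup_{\mathrm{Prob}(A)\le\mu}\ \frac1\mu\int_A|F|^2\,d\mathrm{Prob}.
\tag{22}
$$

This is a norm, and it is invariant under spatial translations. It satisfies

$$
[k*F]\le[F]\int|k|\,dy,\qquad[F]\le\sup|F|,\qquad[F]^2\le\mu^{-1}\langle\|F\|^2\rangle .
\tag{23}
$$

The influence of all other scales on the chosen eddies is measured by any finite number $B$ such that

$$
B\ge1+\frac1{(\sigma\ell)^2}\int_{\mathbb R^3}\frac{[\Delta_{\ell y}u]^2}{(1+|y|)^5}\,dy .
\tag{24}
$$

**Proposition.** *There are absolute constants $c_1,C_1$ with the following property. Suppose that $\epsilon\ge\nu$ and $W\ge C_1u_\eta^2$. Then there is a measurable $q(t)\ge0$, not exceeding the fraction of the box in which $|S_j(t)|>\sigma$, such that $\langle q\rangle\ge\mu/2$ and*

$$
T_r(\delta,t)\le\frac1{B\sigma}\qquad\text{whenever}\qquad0<\delta^2\le c_1\sigma^2\ell^2q(t),\qquad1<r\le1+\frac{c_1}B .
\tag{25}
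$$

*In particular, for these $r$, $\langle\delta_r(T,t)^2\rangle\ge c_1W/2$ for all $T\ge1/(B\sigma)$.*

The proof occupies the rest of this section.

### A. Persistent eddies

The condition on $W$ makes viscosity weak. By Chebyshev's inequality $\sigma^2\mu\le\epsilon/\nu$. Since $\mu\le1$,

$$
\sigma\ell^2=\frac W{\sigma\mu}\ge\frac{W}{\sigma\sqrt\mu}\ge W\tau_\eta\ge C_1\nu .
$$

The same condition lets us ignore the end of the averaging interval. Since $\|S_j\|\le C/\ell$, the part of $\{|S_j|>\sigma\}$ with $t>\Theta-1/\sigma$ has probability at most $C\mu/(\sigma\Theta W)$. Moreover $\Theta W\ge C_1(\epsilon/\nu)^{1/2}\ge C_1$. For large $C_1$, the remaining part $A$ therefore has $\frac34\mu\le\mathrm{Prob}(A)\le\mu$.

For the rest of the section we measure lengths in units of $\ell$ and times in units of $1/\sigma$. The viscosity is then $\nu\le1/C_1$, and $|\nabla f|\le C$. We write $\bar u=G*u$, denote its strain by $S$, and put

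$$
H(x,t)=1+\int\frac{|\Delta_yu(x,t)|^2}{(1+|y|)^5}\,dy .
$$

By (24), the integral of $H$ over any set of probability at most $\mu$ is at most $B\mu$. Appendix A proves the local bounds

$$
\sup_{|x'-x|\le4}|\nabla\bar u(x')|^2+\int_{|y|\le1}|u(x+y)-\bar u(x)|^2dy+\big|(\partial_t+\bar u\cdot\nabla)S(x)\big|\le CH(x).
\tag{26}
$$

Let $s_0=\theta/B$, where $\theta\le1$ is a small absolute constant. Let $X(s)$ be the position at time $t+s$ of the trajectory of $\bar u$ that starts at $(x,t)$. The map $(x,t)\mapsto(X(s),t+s)$ preserves volume. For $s\le s_0$ it keeps $A$ inside the averaging interval. Therefore

$$
\int_A\int_0^{s_0}H(X(s),t+s)\,ds\,d\mathrm{Prob}\le s_0B\mu=\theta\mu .
$$

Call a point of $A$ *good* if

$$
\int_0^{s_0}H(X(s),t+s)\,ds\le4\theta .
\tag{27}
$$

By Markov's inequality the good points have probability at least $\frac34\mu-\frac14\mu=\frac12\mu$. We define $q(t)$ as the fraction of the box that they occupy at time $t$.

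For small $\theta$, the trajectories of good points have two properties on $0\le s\le s_0$.

1. *The strain persists.* A traceless symmetric matrix with $|S|>1$ has an eigenvalue at least $1/\sqrt6$. Let $e$ be a corresponding unit eigenvector at $s=0$. By (26) and (27), $S$ changes by at most $C\theta$ along the trajectory. Hence $e\cdot Se\ge1/3$ throughout.

2. *The trajectories stay apart.* While two of them are at a distance $d\le4$, (26) gives $|\dot d|\le CHd$. If they start at distance at least $4$, they remain at distance at least $4e^{-C\theta}\ge2$.

### B. The perturbation

For a unit vector $e$, consider the vortex $\psi_e(y)=\chi(|y|)\,e\times y$. It is smooth, solenoidal, of zero mean, and supported in the unit ball. From (11),

$$
\int|\psi_e|^2dy=-\frac23\int y\cdot\nabla G\,dy=2,\qquad
\psi_e\cdot\nabla\psi_e=\chi^2\,e\times(e\times y)=\nabla G-e\,(e\cdot\nabla G).
$$

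Integrating by parts and using $\nabla\cdot u=0$, we find

$$
\int u(x+y)\cdot(\psi_e\cdot\nabla\psi_e)(y)\,dy=e\cdot S(x)\,e .
\tag{28}
$$

However rough $u$ may be, the power it supplies to this vortex is exactly the coarse-grained stretching along the axis.

Fix $t$ with $q(t)>0$. Choose a maximal family of good points $x_1,\dots,x_n$ at mutual distances at least $4$, with trajectories $X_i$ and stretching directions $e_i$. The balls of radius $4$ around them cover all good points at time $t$. Hence $n\ge c\,q(t)\,\Omega$, where $\Omega$ is the volume of the box in the present units. Put

$$
\Psi(x,s)=\beta\sum_{i=1}^n\psi_{e_i}\big(x-X_i(s)\big),\qquad0<\beta\le1 .
\tag{29}
$$

The vortices do not overlap, so $\delta^2=\|\Psi\|^2=2\beta^2n/\Omega$ does not depend on $s$. Every value $0<\delta^2\le c_1q(t)$ is obtained for some $\beta$. The symmetric part $Q$ of $\nabla\Psi$ satisfies $|Q|\le C\beta\le C$.

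### C. Nonlinear growth

Let $v$ be any solution with $v(t)=u(t)+\Psi(0)$, and let $w(s)=(v-u)(t+s)$. We test the equations for $u$ and $v$ against $\Psi$ and subtract. This shows that $(w,\Psi)$ is absolutely continuous and that

$$
\frac d{ds}(w,\Psi)=(w,F)+(w,Qw),\qquad F=\partial_s\Psi+\nu\nabla^2\Psi+2Qu .
\tag{30}
$$

Write $w=\Psi+\rho$. The remainder $\rho$ is solenoidal, and $\rho(0)=0$. We estimate the terms of (30) in turn.

We have $(\Psi,\partial_s\Psi)=0$ and $2Q\Psi=\Psi\cdot\nabla\Psi+\frac12\nabla|\Psi|^2$. By (28) and the persistence of the strain,

$$
(\Psi,F)=\frac{\delta^2}{2n}\sum_ie_i\cdot S(X_i)\,e_i-\nu\|\nabla\Psi\|^2\ge\Big(\frac16-\frac C{C_1}\Big)\delta^2\ge\frac{\delta^2}8 ,
\tag{31}
$$

provided that $C_1$ is large enough.

In the $i$th vortex put $a_i=\bar u(X_i)$. There $\partial_s\Psi=-a_i\cdot\nabla\Psi$, so that

$$
F=2Q\,(u-a_i)+\nu\nabla^2\Psi+\nabla(a_i\cdot\Psi).
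$$

The last term is the gradient of a function supported in that vortex, and is therefore orthogonal to $\rho$. This removes the sweeping by larger scales. With $\bar H(s)=n^{-1}\sum_iH(X_i(s),t+s)\ge1$, the bound (26) gives

$$
|(\rho,F)|\le C\delta\,\bar H^{1/2}\|\rho\| .
$$

Finally $(\Psi,Q\Psi)=0$, so that $|(w,Qw)|\le C\delta\|\rho\|+C\|\rho\|^2$.

Since $(w,\Psi)=\delta^2+(\rho,\Psi)$, these estimates and Young's inequality yield

$$
\frac d{ds}(\rho,\Psi)\ge\frac{\delta^2}{16}-C\bar H\,\|\rho\|^2 .
\tag{32}
$$

Let $R=\sup_{s\le s_0}\|\rho(s)\|^2$, which is finite because both solutions have bounded energy. By (27), $\int_0^{s_0}\bar H\,ds\le4\theta$. We take $\theta$ small enough that the integral of the last term in (32) is at most $R/4$ in magnitude. From $\|w\|^2=\delta^2+2(\rho,\Psi)+\|\rho\|^2$ we then obtain

$$
\|w(s)\|^2-\delta^2\ge\frac{\delta^2s}8+\|\rho(s)\|^2-\frac R2,\qquad0\le s\le s_0 .
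\tag{33}
$$

No bound on $R$ is needed. Let $\Gamma$ be the supremum of the left-hand side of (33). Taking times at which $\|\rho\|^2$ approaches $R$ gives $\Gamma\ge R/2$. Taking $s=s_0$ gives $\Gamma\ge\delta^2s_0/8-R/2$. Adding the two inequalities,

$$
\Gamma\ge\frac{\theta}{16B}\,\delta^2 .
\tag{34}
$$

The two cases have a simple meaning. If the error stays close to the vortices, it is stretched with them. If it departs from them, the departure itself carries additional error energy.

By (34), there is an $s\le s_0\le1/B$ at which $\|w(s)\|\ge(1+c_1/B)\,\delta$, provided that $c_1\le\theta/100$. In the original units this is (25), and the Proposition is proved. ∎

## V. Selection of the active eddies

It remains to find a population for which $W$ is large and $B$ is moderate.

### A. An arbitrary flow

Let $N=\ln\mathrm{Re}$, and let $T$ lie in the range (7). This implies $\epsilon\ge\nu$ and $T\ge c\,\nu^{1/2}$. We use the splitting (13) with

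$$
\sigma=\frac1{N^3T}\ge1,\qquad J=\lceil\log_2\mathrm{Re}\rceil .
$$

The last term of (18) is at most $C\epsilon/N^4$. For large $\mathrm{Re}$ it can be absorbed, which leaves

$$
\langle E\rangle\ge cN^2\epsilon T .
\tag{35}
$$

The mean tail is at most $C4^{-J}\epsilon/\nu\le C\nu\epsilon$, which is less than $\frac12\langle E\rangle$. Hence $\sum_{j<J}\langle e_j\rangle\ge\frac12\langle E\rangle$.

For $j<J$ the Cauchy–Schwarz inequality gives $|S_j|\le C\ell_j^{-5/2}\le C\,\mathrm{Re}^{5/2}$. The values above $\sigma$ thus fall into at most $CN$ intervals $(2^k\sigma,2^{k+1}\sigma]$, and there are at most $CN^2$ pairs $(j,k)$. One of these pairs, with $\ell=\ell_j$, $\sigma_*=2^k\sigma$ and $\mu=\mathrm{Prob}\{|S_j|>\sigma_*\}$, has

$$
W=\sigma_*^2\ell^2\mu\ge\frac{c\,\langle E\rangle}{N^2}\ge c\,\epsilon T .
\tag{36}
$$

Since $\epsilon\tau_\eta=u_\eta^2$, the condition $W\ge C_1u_\eta^2$ holds for $T\ge C\tau_\eta$.

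To estimate $B$ we use the same splitting. By (14), (23), (36) and periodicity,

$$
[\Delta_{\ell y}u]\le\sup|\Delta_{\ell y}g|+2\mu^{-1/2}\langle\|z\|^2\rangle^{1/2}\le CN\sigma_*\ell\,\big(\min(|y|,1/\ell)+1\big).
$$

The right-hand side of (24), at the level $\sigma_*$, is then at most $CN^2(1+|\ln\ell|)$. We may take $B=CN^3$ with $C\ge1$, and then $1/(B\sigma_*)\le T$. The Proposition and (36) give Theorem 1. ∎

### B. A flow with a linear third-order structure function

Assume (8). We now want $B$ to be an absolute constant, so we choose a population that dominates the others in a weighted sense, in the manner of a Pólya peak. For $s>0$ define

$$
M(s)=\sup_{j\ge0}\ s^3\ell_j^2\,\mathrm{Prob}\{|S_j|>s\}.
$$

By (19), $M(s)\le CK$.

Let $\sigma\ge C_K$ and $\Lambda=\ln\sigma$, and suppose that $\sigma\Lambda^4u_\eta^2\le1$. We use (18) with $J=\lceil3\log_2\sigma\rceil$. By (20) the tail contributes at most $C_K\Lambda/\sigma$, and the viscous term is at most $C_K/\Lambda^6$. Both are small compared with $1/K$, so some $j<J$ has

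$$
\langle e_j\rangle\ge\frac{c_K}{\sigma\Lambda^2}.
\tag{37}
$$

Put $d(a)=\max(a,1/a)$, so that $d(ab)\le d(a)d(b)$, and let

$$
\bar M=\sup_{s>0}\ M(s)\,d(s/\sigma)^{-1/2}.
$$

Expressing $\langle e_j\rangle$ through the distribution of $|S_j|$ gives

$$
\langle e_j\rangle\le\frac{M(\sigma)}\sigma+2\int_\sigma^\infty\frac{M(s)}{s^2}\,ds\le\frac{5\bar M}\sigma .
$$

Hence $\bar M\ge c_K/\Lambda^2$.

Choose a level $\sigma_*$ and a scale $\ell=\ell_{j_*}$ that attain these suprema within a factor of two. With $\mu=\mathrm{Prob}\{|S_{j_*}|>\sigma_*\}$, this means

$$
M_*=\sigma_*^3\ell^2\mu\ge\tfrac12\bar M\,d(\sigma_*/\sigma)^{1/2}.
\tag{38}
$$

Since $M_*\le CK$, we have $d(\sigma_*/\sigma)\le C_K\Lambda^4$. Combining this with (38),

$$
\sigma_*\ge\frac{c_K\sigma}{\Lambda^4}\ge1,\qquad W=\frac{M_*}{\sigma_*}\ge\frac{c_K}{\sigma\Lambda^4},\qquad\sigma_*M_*\ge\frac{c_K\sigma}{\Lambda^4}.
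\tag{39}
$$

We next bound $B$ for this population. From (38) and the definition of $\bar M$,

$$
M(s)\le2M_*\,d(s/\sigma_*)^{1/2}\qquad\text{for all }s>0 .
$$

The constant $K$ no longer appears. For any $j$ put $a=\ell_j/\ell$, and take $s=\sigma_*a^{-2/3}\xi$ with $\xi\ge1$. Then

$$
\mathrm{Prob}\{|S_j|>\sigma_*a^{-2/3}\xi\}\le2\mu\,d(a)^{1/3}\xi^{-5/2}.
$$

Integrating this distribution in (22),

$$
\frac{[S_j]^2}{\sigma_*^2a^{-4/3}}\le1+4\,d(a)^{1/3}\int_1^\infty\xi^{-3/2}d\xi\le9\,d(a)^{1/3}.
$$

We also have $\int|\Delta_{\ell y}\kappa_j|\le C\min(1,|y|/a)$. Summing (12) over the dyadic values of $a$ and using (23), we obtain

$$
[\Delta_{\ell y}u]\le C\sigma_*\ell\sum_a\max(a^{1/6},a^{1/2})\,\min\Big(1,\frac{|y|}a\Big)\le C\sigma_*\ell\,(1+|y|)^{1/2}.
\tag{40}
$$

The integral in (24) therefore converges, and $B$ can be taken to be an absolute constant. We set $r_0=1+c_1/B$. By (39), the Proposition applies to this population as soon as

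$$
\sigma\Lambda^4u_\eta^2\le c_K .
\tag{41}
$$

Its other hypothesis, $\epsilon\ge\nu$, holds whenever the range in (9) or (10) is not empty.

To prove (9), take $\sigma=C_K|\ln T|^4/T$. For small $T$ we have $\Lambda\le2|\ln T|$. Then (39) gives $\sigma_*\ge1/T$ and $W\ge c_KT/|\ln T|^8$, while (41) holds in the stated range of $T$. Since $\epsilon\le C$, the last assertion of the Proposition gives the lower bound.

To prove (10), take $\sigma=c'/(\delta^2|\ln\delta|^4)$, where $c'$ is small and depends only on $K$. For small $\delta$ we have $\sigma\ge C_K$ and $\Lambda\le2|\ln\delta|$. Then (39) gives $c_1W/4\ge\delta^2$, and (41) holds for $\delta\ge u_\eta$. By (25), $T_r(\delta,t)\le1/\sigma_*$ at every time for which $q(t)\ge\mu/4$.

It remains to count these times. Since (19) now holds at each time, Chebyshev's inequality gives $q(t)\le CK\mu/M_*$. As $\langle q\rangle\ge\mu/2$, the times with $q(t)\ge\mu/4$ make up a fraction at least $cM_*/K$ of the interval. Therefore

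$$
\Big\langle\frac1{T_r(\delta,t)}\Big\rangle\ge c_K\,\sigma_*M_*\ge\frac{c_K}{\delta^2|\ln\delta|^8}.
\tag{42}
$$

Together with Section III C, this proves Theorem 2. ∎

## VI. Conclusion

The connection between energy dissipation and the growth of finite errors follows from the Navier–Stokes equations, without a closure. Dissipation forces energy into fast eddies, and vortices placed along the stretching axes of those eddies produce an error that grows. Under the bound on the third-order structure function, this fixes the exponent $-2$ of the optimal finite-size Lyapunov exponent. The other structure functions are unconstrained and need not even be power laws.

The range in (10) also deserves comment. In [3] intermittency was predicted to end the scaling range at errors larger than $u_\eta$ by a power of $\mathrm{Re}$. Under the hypotheses of (10) this does not happen for the fastest error. There is no conflict with the shell-model results, since a shell model has no spatial average and its intermittency lies entirely in time. For $\delta<u_\eta$ one may use the same vortices as for $\delta=u_\eta$, with a smaller amplitude. This gives $\lambda_r(\delta)\ge c_{K,r}\,\mathrm{Re}^{1/2}/\ln^8\mathrm{Re}$, a finite-time counterpart of Ruelle's estimate [17].

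The results have the following limits.

- The lower bounds concern the fastest error. For errors prepared by a long previous evolution, as in most simulations, we obtain only the upper bounds on growth.
- The ratio $r_0$ is universal but close to one. We have not proved that errors double in this time, or that one error passes through the whole inertial range, so spontaneous stochasticity does not follow.
- The powers of the logarithms are not claimed to be optimal.
- The hypotheses of Theorem 2 are assumed, not derived from the equations. Theorem 1 does not use them.

The second point is the natural next problem.

## Appendix A: The strain along a trajectory

We prove (26), in the units of Section IV. Fix $(x,t)$ and regard $a=u(x,t)$ as a constant vector. As usual in coarse-graining [18], we express every term through $u-a$.

Since $\bar u-a=G*(u-a)$ and $G$ is supported in the unit ball, the Cauchy–Schwarz inequality gives

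$$
|\bar u(x')-a|+\sum_{1\le|\alpha|\le3}|\partial^\alpha\bar u(x')|\le C\Big(\int_{|y|\le5}|\Delta_yu(x)|^2dy\Big)^{1/2}\le CH(x)^{1/2}
\tag{A1}
$$

for $|x'-x|\le4$. This bounds the first two terms of (26).

Let $\Pi$ be the projection on solenoidal fields. We have $\nabla\cdot(u\otimes u)=\nabla\cdot((u-a)\otimes(u-a))+a\cdot\nabla u$, so the filtered equation gives

$$
(\partial_t+a\cdot\nabla)\nabla\bar u=-\nabla\,\Pi\,\nabla\cdot G*\big((u-a)\otimes(u-a)\big)+\nu\nabla^2\nabla\bar u+G*\nabla f .
\tag{A2}
$$

This is legitimate for weak solutions, for almost every $t$, because $\bar u$ and its spatial derivatives are Lipschitz in time.

The kernel of the first operator on the right is a combination of second derivatives of $G$ and fourth derivatives of the Newtonian potential of $G$. Outside the unit ball that potential is $-1/(4\pi|y|)$. The kernel is therefore bounded by $C(1+|y|)^{-5}$. Being integrable on $\mathbb R^3$, it acts on periodic fields by ordinary convolution. Hence the first term, which includes the pressure, is at most $CH$ at the point $x$.

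The other two terms are at most $CH^{1/2}$ and $C$. Replacing $a\cdot\nabla$ by $\bar u(x)\cdot\nabla$ on the left costs at most $CH$, by (A1). Taking the symmetric part completes the proof of (26).

## Appendix B: Smooth comparison flows

The seminorm $\|\cdot\|_X$ is that of the Besov space $B^1_{\infty,1}$. Local existence in this space, uniformly in the viscosity, is known [19]. We repeat the estimate in order to cover the periodic, forced case.

Let $U$ be a smooth solution of (3), and put $U_j=P_jU$ and $b_j=2^j\|U_j\|_\infty$. Then

$$
(\partial_t+U\cdot\nabla-\nu\nabla^2)U_j=P_jf+\sum_{m,n\ge0}\Big\{U_m\cdot\nabla P_jU_n-P_j(U_m\cdot\nabla U_n)+P_j(1-\Pi)(U_m\cdot\nabla U_n)\Big\}.
\tag{B1}
$$

The mean of $U$ does not contribute to the sum. The term in braces vanishes unless $j\le\max(m,n)+3$. We claim that it is bounded by $C2^{-\max(m,n)}b_mb_n$.

For $m\ge n$, each of its three parts is at most $C\|U_m\|_\infty\|\nabla U_n\|_\infty$, because $P_j$ and $P_j(1-\Pi)$ have uniformly integrable kernels.

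For $m<n$, let $k_j$ be the kernel of $P_j$. The first two parts combine into

$$
\int\nabla k_j(y)\cdot\big(U_m(x)-U_m(x-y)\big)\,U_n(x-y)\,dy,
$$

which is at most $C\|\nabla U_m\|_\infty\|U_n\|_\infty$. The third part is symmetric in $m$ and $n$, since $\nabla\cdot(U_m\cdot\nabla U_n)=\nabla\cdot(U_n\cdot\nabla U_m)$. This proves the claim.

We apply the maximum principle to (B1), multiply by $2^j$ and sum over $j$. Since $\|f\|_X\le C\|\nabla\nabla f\|_\infty\le C$,

$$
\|U(t+s)\|_X\le\|U(t)\|_X+C\int_t^{t+s}\big(\|U\|_X^2+1\big).
$$

The datum $g(t)$ is a trigonometric polynomial with $\|g\|_X\le CJ\sigma$, and $J\sigma\ge1$. Hence $\|\nabla U\|_\infty\le C\|U\|_X\le CJ\sigma$ for a time $c/(J\sigma)$. A smooth solution can be continued as long as its gradient stays bounded [14]. Decreasing $c$ if necessary, we obtain the time $\tau$ used in Section III.
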